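\documentclass[aps,prd,onecolumn,amsmath,amssymb]{revtex4-2}
\newtheorem{theorem}{Theorem}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}
\title{A parameter-free multi-pole limit of the moment QCD sum rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The improved moment sum rule of Zhang, Chen and Chen selects a duality
parameter and a ground-state mass by means of a tolerance, a scan and a linear
extrapolation. At zero tolerance, however, single-pole stability still admits
a continuous range of masses. In this work we remove this freedom by matching
$2N+1$ moments with $N$ poles. We consider any polynomial OPE spectral density
whose only positive zero is simple. We prove that positivity fixes the duality
parameter and all masses and couplings uniquely for each admissible weight, and
that every mass is monotonic in the Borel or moment scale. Our main result is
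that the moment, Laplace and finite-energy sum rules have one and the same
limit as $N\to\infty$. Each mass converges at the rate $1/N^2$, uniformly in
all auxiliary parameters. The limiting masses and couplings are given in closed
form by a determinant of Bessel functions that contains only the OPE
coefficients. For central inputs we find $1.75$~GeV for the pseudoscalar
$ud\bar d\bar s$ current and $2.87$~GeV for the $\Sigma\bar\Sigma$ current,
where single-pole stability allows $1.43$--$1.86$~GeV and $2.41$--$3.05$~GeV.
\end{abstract}
\maketitle

\section{Introduction}

A QCD sum rule extracts hadron masses and couplings from weighted integrals of
the spectral density given by the operator product expansion
(OPE)~\cite{SVZ,RRY}. The weight is an exponential in the Laplace sum rule
(LSR), an inverse power in the moment sum rule (MSR), and a polynomial in the
finite-energy sum rule (FESR)~\cite{FESR}. Neither the weight nor the duality
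parameter $s_0$ is observable, yet the extracted mass depends on both.

Many prescriptions address this problem. They include Monte Carlo
fits~\cite{Leinweber}, H\"older inequalities~\cite{Holder}, the use of one
extra FESR to fix $s_0$~\cite{FESR}, and a recent optimization based on an OPE
entropy~\cite{Albuquerque}. Positivity has also been used to bound spectral
integrals at a prescribed accuracy of the input~\cite{Abbott,Kang}. In each
case a window, a weight or a tolerance has to be chosen.

The closest work is the improved moment sum rule (IMSR) of Zhang, Chen and
Chen~\cite{IMSR}. They cut the moments off at $s_0$ and require the derivatives
of the mass with respect to the moment parameters to be below a tolerance
$\epsilon$. They then minimize a continuum ratio $\eta$ and extrapolate $s_0$
linearly to $\eta=1$. Their evidence that the result is unique, and that it
agrees with the LSR, is numerical.

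In this work we obtain a determination for which both properties are theorems.
We keep the duality assumption of Ref.~\cite{IMSR} and extend its
zero-tolerance stability condition to a hierarchy with $N$ poles. As $N$ grows,
the dependence on the weight disappears and $s_0$ moves to infinity. The limit
needs no tolerance, window or extrapolation, and it can be written down
explicitly.

Bessel spectra are familiar from Migdal's Pad\'e approach~\cite{Migdal} and its
holographic interpretation~\cite{Erlich,Falkowski}. There the length that sets
the masses is an infrared regulator introduced through the limiting procedure.
Here the condensates determine it through positivity. To compute the limit we
use Christoffel's formula near the end of the spectrum, a technique known from
random matrix theory with massive flavors~\cite{Damgaard}.

Section~\ref{sec:single} describes the freedom left in single-pole sum rules.
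Section~\ref{sec:multi} introduces the hierarchy and states three theorems,
which are proved in the appendices. Section~\ref{sec:app} treats the two
channels of Ref.~\cite{IMSR}. Section~\ref{sec:comp} discusses the relation to
the Pad\'e approach and the scope of the results, and Section~\ref{sec:sum} is
a summary.

\section{Single-pole QCD sum rules}\label{sec:single}

\subsection{The OPE spectral density}

The leading-order light multiquark OPEs used in Ref.~\cite{IMSR} have
polynomial spectral densities on $s\ge0$ and no nondispersive terms. We assume
throughout that
\begin{equation}\label{rho}
\rho(s)=C\,s^a(s-z)\,g(s),\qquad g(s)=\prod_{j=1}^{\ell}(s-r_j),
\end{equation}
where $C,z>0$, $a$ and $\ell$ are nonnegative integers, and $g$ is real and
positive on $[0,\infty)$. The roots $r_j$ may be complex or repeated. The degree
of $\rho$ is $d=a+\ell+1$. The condensates make $\rho$ negative below $z$.
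We will see that a negative part is necessary for any exactly stable solution.

\subsection{The improved moment sum rule and its residual freedom}

The IMSR mass is
\begin{equation}\label{imsr}
m^2=\frac{\tilde M_n}{\tilde M_{n+1}}-Q_0^2,\qquad
\tilde M_n=\int_0^{s_0}\frac{\rho(s)\,\dd s}{(s+Q_0^2)^{n+1}} .
\end{equation}
The conventional MSR is the case $s_0=\infty$, which converges for $n>d$. The
dependence conditions of Ref.~\cite{IMSR} bound
$|\partial m^2/\partial Q_0^2|$ by $\epsilon$ and $|\partial m^2/\partial n|$ by
$\epsilon\ \mathrm{GeV}^2$. The ratio $\eta$ is $\delta'_n/\delta'_{n+1}$, where
$\delta'_n$ is the part of the $n$th moment above $s_0$ divided by $\tilde M_n$.

Let $n\to\infty$ at fixed $\tau=n/Q_0^2$. Then $m^2$ tends to the LSR ratio
$L_1/L_0$, where $L_i=\int_0^{s_0}s^i\ee^{-\tau s}\rho\,\dd s$, with corrections
that are smooth in $\tau$ and $1/n$. The chain rule gives
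\begin{equation}
\frac{\partial m^2}{\partial Q_0^2}=\frac{\tau^2\sigma}{n}+O(n^{-2}),\qquad
\frac{\partial m^2}{\partial n}=-\frac{\tau\sigma}{n}+O(n^{-2}),\qquad
\sigma=\frac{L_2}{L_0}-\frac{L_1^2}{L_0^2}.
\end{equation}
Also $\eta\to1$, because each ratio of consecutive moments is
$Q_0^2[1+O(1/n)]$. At fixed $\epsilon$, every pair $(s_0,\tau)$ with $s_0>z$
and $L_0>0$ therefore meets all the conditions in this limit.

We avoid this by setting the tolerance to zero. From Eq.~\eqref{imsr},
\begin{equation}\label{stat}
\frac{\partial m^2}{\partial Q_0^2}
=(n+2)\left(\frac{\tilde M_n\tilde M_{n+2}}{\tilde M_{n+1}^2}-1\right).
\end{equation}
Exact stability in $Q_0^2$ thus means that one pole reproduces three
consecutive moments. At large $n$, stability in $n$ is the same condition,
$\sigma=0$. This is one equation for $s_0$ and $\tau$, so a curve of solutions
remains. Minimizing $\eta$ can select a point on it, but that is an additional
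prescription, since duality already cancels the continuum terms at every $n$.

\section{The multi-pole moment QCD sum rules}\label{sec:multi}

\subsection{The matching equations}

We allow $N\ge1$ poles below $s_0$, at $x_j=m_j^2$, with $x_1<\dots<x_N$ and
residues $f_j^2>0$. Together with $s_0<\infty$ these are $2N+1$ unknowns, and we
match the $2N+1$ moments $\tilde M_n,\dots,\tilde M_{n+2N}$. Equivalently,
\begin{equation}\label{match}
\sum_{j=1}^N f_j^2\,w(x_j)P(x_j)=\int_0^{s_0}P(s)\,w(s)\rho(s)\,\dd s
\qquad\text{for all polynomials $P$ with }\deg P\le2N,
\end{equation}
where
\begin{equation}\label{weight}
w(s)=\left(1+\frac{\tau s}{\nu}\right)^{-\nu},\qquad
\nu=n+2N+1,\qquad \tau=\frac{\nu}{Q_0^2}.
\end{equation}
We let $n$ range over $d+1,d+2,\dots,\infty$. The value $n=\infty$ gives
$w=\ee^{-\tau s}$, the LSR with Borel parameter $M_B^2=1/\tau$. The value
$\tau=0$ gives the FESR. For $N=1$, Eq.~\eqref{match} is the IMSR with
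$\partial m^2/\partial Q_0^2=0$.

Write $p(s)=\prod_{j=1}^N(s-x_j)$. The choice $P=p^2$ gives
\begin{equation}\label{null}
\int_0^{s_0}p^2w\rho\,\dd s=0 .
\end{equation}
Hence a nonnegative OPE density admits no solution for any $N$.

\subsection{Positivity and the duality parameter}

\begin{theorem}\label{th1}
For each $N$ and $n$ there is a number $\tau_c=\tau_c(N,n)\in(0,\infty)$ such
that Eq.~\eqref{match} has a solution if and only if $0\le\tau<\tau_c$. The
solution is unique and satisfies $z<x_1<\dots<x_N<s_0$. Its $s_0$ is the
smallest positive threshold at which any nonnegative hadronic spectral measure
reproduces the $2N+1$ moments. At this threshold the $N$ poles are the only
such measure.
\end{theorem}

We call these weights admissible. The theorem gives the bootstrap analogy of
Ref.~\cite{IMSR} a precise form. Positivity excludes a range of $s_0$, and on
the boundary of that range it forces narrow resonances.

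\subsection{Dependence on the weight}

\begin{theorem}\label{th2}
At fixed $N$ and $n$, the threshold $s_0$ and every $x_j$ increase strictly
with $\tau$. As $\tau\to\tau_c$, one has $s_0\to\infty$ while $x_j$ tends to a
finite limit $x_j^+$. Thus $m_j^2$ takes exactly the values
\begin{equation}\label{bracket}
x_j^-\le m_j^2<x_j^+ ,
\end{equation}
where $x_j^-$ is the FESR value.
\end{theorem}

For $N=1$, $x_1^+$ is the minimum of the conventional MSR squared mass over all
$Q_0^2$ for which its moments are positive. The conventional MSR therefore
always lies above the exactly stable IMSR with the same $n$, which explains the
numerical observation of Ref.~\cite{IMSR}. These statements and
Theorem~\ref{th1} are proved in Appendix~\ref{appA}.

\subsection{The $N\to\infty$ limit}

Put $k_0^2=s$ and $k_j^2=r_j$ for $j=1,\dots,\ell$. For a length $T>0$ define
\begin{equation}\label{F}
F(s,T)=\frac{\det\left[k_j^{\,i-a}J_{a+i}(Tk_j)\right]_{i,j=0}^{\ell}}
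{\prod_{0\le i<j\le\ell}(k_j^2-k_i^2)} ,
\end{equation}
with limits taken at coincident arguments. This is a real entire function of
$s$. Expansion along the column $j=0$ defines real coefficients $c_i(T)$, and
with $k=\sqrt s$ we write
\begin{equation}\label{UV}
U(s)=g(s)F(s,T)=\sum_{i=0}^{\ell}c_i\,k^{i-a}J_{a+i}(Tk),\qquad
V(s)=\sum_{i=0}^{\ell}c_i\,k^{i-a}Y_{a+i}(Tk).
\end{equation}

\begin{theorem}\label{th3}
The equation $F(z,T)=0$ has a smallest positive solution $T_*$. The zeros of
$F(\cdot,T_*)$ are real and simple, and form an infinite sequence
$z<\xi_1<\xi_2<\cdots$. For each fixed $j$, as $N\to\infty$, the solutions of
Eq.~\eqref{match} satisfy
\begin{equation}\label{main}
m_j^2=\xi_j+O(N^{-2}),\qquad
f_j^2\to-\pi\rho(\xi_j)\frac{V(\xi_j)}{U'(\xi_j)}\bigg|_{T=T_*},\qquad
s_0\ge\frac{4N^2}{T_*^2}\,[1+o(1)].
\end{equation}
All three statements hold uniformly in $d<n\le\infty$ and
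$0\le\tau<\tau_c(N,n)$. Moreover $\tau_c=O(1/N)$ uniformly in $n$.
\end{theorem}

The proof is in Appendices~\ref{appB} and~\ref{appC}. One may choose a
different admissible weight at each $N$, switching freely among the MSR, LSR
and FESR, without changing the limit. In practice one solves $F(z,T)=0$ for
$T_*$ and reads the ground-state mass from the next zero in $s$. Duality is
assumed only above a threshold that tends to infinity.

The simplest example is $\rho\propto s^a(s-z)$. With $j_{a,i}$ the positive
zeros of $J_a$,
\begin{equation}\label{pure}
T_*=\frac{j_{a,1}}{\sqrt z},\qquad m_i\to\sqrt z\,\frac{j_{a,i+1}}{j_{a,1}} .
\end{equation}
For $n=\infty$ the ends of the range~\eqref{bracket}, divided by $z$, are ratios
of Jacobi zeros and of Laguerre zeros. For $a=3$, $m_1^2/z$ runs from $1.70$ to
$2.62$ at $N=1$ and from $1.92$ to $2.48$ at $N=2$. Its limit is $2.34$.

\section{Applications}\label{sec:app}

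Both channels have $\ell=3$. By the Bessel recurrence, $U$ is then a combination
of $k^{-a}J_a(Tk)$ and $k^{1-a}J_{a+1}(Tk)$ with coefficients linear in $s$.
The equation $U=0$ becomes
\begin{equation}\label{moebius}
R(s):=\frac{kJ_{a+1}(Tk)}{J_a(Tk)}=\mathcal M(s),\qquad
\mathcal M(s)=A_1+\frac{A_2}{A_3-s},
\end{equation}
where the $A_i$ are fixed by $\mathcal M(r_j)=R(r_j)$ for $j=1,2,3$. The
Wronskian of $J_a$ and $Y_a$ reduces the limiting coupling to
\begin{equation}
f_j^2=\frac{2\rho(\xi_j)}
{T_*J_a^2(T_*\sqrt{\xi_j})\,[R'(\xi_j)-\mathcal M'(\xi_j)]} .
\end{equation}
We use the OPEs and central inputs of Ref.~\cite{IMSR}, for which
$m_s=0.1156$~GeV and $\alpha_s=0.474$ at $1$~GeV. All quantities are in GeV
units. The numbers below were evaluated by hand from these formulas, and the
proofs do not use them. Table~\ref{tab} gives the intermediate values.

\begin{table}[t]
\caption{Limiting solutions for Eqs.~\eqref{P6} and~\eqref{SS}. The $N=1$ range
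is Eq.~\eqref{bracket} with $n=\infty$.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & $ud\bar d\bar s$ ($a=0$) & $\Sigma\bar\Sigma$ ($a=3$)\\ \hline
$z$ & $0.8507$ & $3.4588$\\
$r_1$;\ \ $r_{2,3}$ & $-0.0917$;\ \ $-0.379\pm3.315\,\ii$
 & $-13.757$;\ \ $5.056\pm13.585\,\ii$\\
$T_*$ & $4.834$ & $4.023$\\
$R(r_1)$;\ \ $R(r_{2,3})$ & $-0.178$;\ \ $-1.258\pm1.218\,\ii$
 & $-2.916$;\ \ $-1.342\pm3.064\,\ii$\\
$(A_1,A_2,A_3)$ & $(-2.899,\ 11.369,\ 4.086)$ & $(-7.364,\ 202.45,\ 31.76)$\\
$\xi_1$ & $3.046$ & $8.214$\\ \hline
$m_1$, $N\to\infty$ & $1.75$ & $2.87$\\
$m_1$, range at $N=1$ & $1.43$--$1.86$ & $2.41$--$3.05$\\
$m_1$, Ref.~\cite{IMSR} & $1.63\pm0.10$ & $2.74\pm0.12$\\ \hline
$f_1^2$, $N\to\infty$ & $5.8\times10^{-5}$ & $1.4\times10^{-6}$\\
$f_1^2$, Ref.~\cite{IMSR} & $(2.31\pm0.34)\times10^{-5}$
 & $(5.83\pm1.86)\times10^{-7}$
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{The $ud\bar d\bar s$ tetraquark current}

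For the pseudoscalar current $P_6$ of Refs.~\cite{IMSR,K1690} we take
\begin{equation}\label{P6}
\rho(s)=\frac{s^4+10.48\,s^2-8.51\,s-0.869}{7680\,\pi^6}.
\end{equation}
The condensate terms are printed with the opposite overall sign in Eq.~(38) of
Ref.~\cite{IMSR}, which we read as a misprint. At the parameters of that paper,
$s_0=3.42$ and $M_B^2=1.1$, Eq.~\eqref{P6} gives $m=1.63$ and
$f^2=2.30\times10^{-5}$, reproducing its results. The printed sign gives
$L_1\approx0$ instead.

At $N=1$ the stable mass runs from $1.43$~GeV ($\tau=0$, $s_0=2.40$) to
$1.86$~GeV ($M_B^2=0.62$, $s_0=\infty$). Theorem~\ref{th3} replaces this range
by
\begin{equation}
m_1=1.75\ \mathrm{GeV},\qquad f_1^2=5.8\times10^{-5}\ \mathrm{GeV}^{10}.
\end{equation}
The mass differs from that of $K(1690)$ by less than the uncertainty of
$0.10$~GeV quoted for this current in Refs.~\cite{IMSR,K1690}.

\subsection{The $\Sigma\bar\Sigma$ current}

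The density $\rho_1^{\Sigma\bar\Sigma}$ of Ref.~\cite{IMSR}, with
$I(J^{PC})=0(0^{-+})$, is
\begin{equation}\label{SS}
\rho(s)=\frac{s^3\,(s^4+0.187\,s^3+58.4\,s^2+2645\,s-9998)}
{2^{17}\cdot3675\,\pi^{10}} .
\end{equation}
At $N=1$ the stable mass runs from $2.41$~GeV ($\tau=0$, $s_0=6.42$) to
$3.05$~GeV ($M_B^2=1.16$, $s_0=\infty$). The lower end is close to $X(2370)$,
so single-pole stability alone hardly tests that assignment. The limit is
\begin{equation}
m_1=2.87\ \mathrm{GeV},\qquad f_1^2=1.4\times10^{-6}\ \mathrm{GeV}^{16},
\end{equation}
about $0.5$~GeV above $X(2370)$. This supports the conclusion of
Ref.~\cite{IMSR} without a choice of weight.

The input uncertainty is sizable. Varying the mixed condensate by its quoted
$25\%$ moves $z$ between $2.7$ and $4.2$. The ratio $m_1/\sqrt z=1.54$ is close
to the value $1.53$ of Eq.~\eqref{pure}, and holding it fixed gives the rough
estimate $\pm0.3$~GeV.

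In both channels the limiting $f_1^2$ is about $2.5$ times the IMSR value.
The coupling is thus much more sensitive to the single-pole truncation than its
stability in $Q_0^2$ and $n$ suggests.

\section{Comparison with the Pad\'e approach}\label{sec:comp}

At $s_0=\infty$ and finite $n$, Eq.~\eqref{match} is a Pad\'e problem at
$q^2=-Q_0^2$ with one more condition than usual. Migdal sends the order $N$ and
$Q_0$ to infinity at a chosen ratio $N/Q_0$~\cite{Migdal,Erlich,Falkowski}. In
our case the extra condition fixes that ratio. Theorems~\ref{th2}
and~\ref{th3} show that all admissible weights, with their finite thresholds,
lead to the same spectrum.

Like Migdal's, the limiting spectrum reproduces its input up to exponentially
small terms. The function $\Pi_*=\pi\rho V/U-\rho\ln s$ is meromorphic, with
poles only at the $\xi_j$ and residues $-f_j^2$, and
\begin{equation}\label{exp}
\Pi_*(-Q^2)=-\rho(-Q^2)\ln Q^2+O\!\left(Q^{2d}\ee^{-2T_*Q}\right)
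\end{equation}
(Appendix~\ref{appB}). The first term is the OPE correlator up to subtractions.

Our theorems concern the sum-rule equations for a given truncated OPE. They
remove the dependence on auxiliary parameters, but they do not bound the
distance from the physical spectrum. Omitted condensates and radiative
corrections are set to zero, and higher moments are more sensitive to this
omission. Stability does not guarantee accuracy~\cite{Lucha}, and the poles of
rational approximants need not be physical states~\cite{Cata,Masjuan}. In
particular $m_j$ grows linearly with $j$, so the high poles should be read as a
discrete representation of the continuum.

\section{Summary}\label{sec:sum}

We have extended the zero-tolerance IMSR to a hierarchy with $N$ poles. For
every density of the form~\eqref{rho}, each admissible weight gives exactly one
solution, and the remaining variation of each mass is $O(N^{-2})$. The MSR, LSR
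and FESR share one limit, given by Eqs.~\eqref{F} and~\eqref{main} in terms of
the OPE coefficients alone. Its ground-state masses are $1.75$~GeV and
$2.87$~GeV in the two channels of Ref.~\cite{IMSR}. Densities with logarithms,
nondispersive terms or several sign changes remain to be treated.

\appendix

\section{Proofs of Theorems~\ref{th1} and~\ref{th2}}\label{appA}

\emph{Reduction to quadrature.}
The measure $\dd\mu=w\rho\,\dd s/(s-z)$ is positive on $[0,s_0]$. Since $n>d$,
its moments through degree $2N+1$ also exist at $s_0=\infty$ when $\tau>0$. We
use the Gauss quadrature theorem~\cite{Szego}: the orthogonal polynomial of
degree $N+1$ has simple zeros (nodes) $x_0<\dots<x_N$ in $(0,s_0)$, and there
are $\lambda_j>0$ for which the quadrature is exact through degree $2N+1$. Hence
\begin{equation}\label{gauss}
\int_0^{s_0}Pw\rho\,\dd s=\sum_{j=0}^N\lambda_j(x_j-z)P(x_j),
\qquad\deg P\le2N .
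\end{equation}
If $x_0=z$, this solves Eq.~\eqref{match}. Conversely, given a solution, take
$P=pq$ with $\deg q\le N$. Then $\int(s-z)pq\,\dd\mu=0$, so $(s-z)p$ is the
orthogonal polynomial. By Eq.~\eqref{gauss} each residue has the sign of
$x_j-z$, so $z$ is the lowest node. Solutions therefore correspond exactly to
$x_0=z$.

\emph{Uniqueness.}
On polynomials of degree at most $N$ consider the quadratic form
\begin{equation}
B(q)=\int_0^{s_0}q^2w\rho\,\dd s .
\end{equation}
By Eq.~\eqref{gauss}, $B$ is positive definite if $x_0>z$. It is semidefinite
with the single null direction $p$ if $x_0=z$, and it has a negative direction
if $x_0<z$. It is negative definite for $s_0\le z$ and increases strictly with
$s_0$ beyond $z$. So at most one $s_0$ gives $x_0=z$, and one does exactly when
$B$ is positive definite for large $s_0$.

Below this threshold $B$ has a negative direction, which no nonnegative measure
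can reproduce. At the threshold, Eq.~\eqref{null} confines such a measure to
the zeros of $p$, and interpolation fixes its weights.

\emph{Existence.}
If $h$ is strictly decreasing, then $[h(s)-h(z)]\rho(s)<0$ for $s\ne0,z$. Thus
\begin{equation}\label{compare}
\int_0^{s_0}q^2h\,w\rho\,\dd s<h(z)B(q)\qquad(q\ne0),
\end{equation}
and the inequality is reversed for increasing $h$. Raising $\tau$ multiplies
$w$ by a positive decreasing function, so the admissible $\tau$ form an
interval. This interval is open in $[0,\infty)$ by continuity. It contains
$\tau=0$, where $B(q)\to+\infty$ as $s_0\to\infty$, uniformly for normalized
$q$. It is bounded, because for large $\tau$ the weight concentrates where
$\rho<0$, and then $B(1)<0$ even at $s_0=\infty$. This proves
Theorem~\ref{th1}. By continuity, $x_0=z$ at $(\tau,s_0)=(\tau_c,\infty)$.

\emph{Monotonicity.}
The null direction of $B$ is simple and $\partial B(p)/\partial s_0>0$, so the
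solution is smooth in $\tau$. Put $\omega_j=f_j^2w(x_j)$ and
$u(s)=-\partial_\tau\ln w=s/(1+\tau s/\nu)$. Differentiating Eq.~\eqref{match}
with respect to $\tau$ at fixed $P$ gives
\begin{equation}
\sum_j\left[\dot\omega_jP(x_j)+\omega_j\dot x_jP'(x_j)\right]
=\dot s_0\,(Pw\rho)(s_0)-\int_0^{s_0}Pu\,w\rho\,\dd s .
\end{equation}
For $P=p^2$ the left side vanishes. The integral is positive by
Eqs.~\eqref{null} and~\eqref{compare}, since $u$ increases. Hence $\dot s_0>0$.

Next take $P=p^2(s_0-s)/(s-x_j)$, which has degree $2N$. It vanishes at $s_0$
and at every pole, so $\int Pw\rho\,\dd s=0$ and we may replace $u$ by
$u-u(x_j)$. This yields
\begin{equation}
\omega_j\,p'(x_j)^2(s_0-x_j)\,\dot x_j=-\int_0^{s_0}p^2h_j\,w\rho\,\dd s,\qquad
h_j(s)=\frac{s_0-s}{(1+\tau s/\nu)(1+\tau x_j/\nu)} .
\end{equation}
The function $h_j$ decreases strictly on $[0,s_0]$. Equations~\eqref{null}
and~\eqref{compare} now give $\dot x_j>0$.

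If $s_0$ stayed bounded as $\tau\to\tau_c$, then $B$ would be positive definite
at $(\tau_c,\infty)$, contrary to $x_0=z$. So $s_0\to\infty$. The moments of
$\mu$ converge, and $x_j$ tends to the node $x_j^+$ at $(\tau_c,\infty)$. This
proves Theorem~\ref{th2}.

Finally let $N=1$ and $s_0=\infty$. By Eq.~\eqref{compare}, the two moments in
Eq.~\eqref{imsr} are positive on an interval of $\tau$. On it,
Eq.~\eqref{stat} has the sign of $\det B$, which is positive for $\tau<\tau_c$
and negative for $\tau>\tau_c$. The conventional squared mass is therefore
smallest at $\tau_c$, where it equals $x_1^+$.

\section{Properties of the Bessel determinant}\label{appB}

\emph{A contour identity.}
Fix $T>0$. Let $U$ and $V$ be any sums of the form~\eqref{UV} with real
coefficients and highest index $l$, and set
$E(k)=\sum_{i\le l}c_ik^{a+i}H^{(1)}_{a+i}(Tk)$. For $k>0$ we have
$E=s^a(U+\ii V)$ and $E(\ee^{\ii\pi}k)=-\overline{E(k)}$. Therefore, for a real
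rational function $X$,
\begin{equation}\label{contour}
\int_0^\infty s^aU^2X\,\dd s
=\mathrm{P.V.}\!\int_{-\infty}^{\infty}E(k)\,U(k^2)X(k^2)\,k\,\dd k ,
\end{equation}
whenever the left side converges. In the closed upper half plane the
exponentials in $E$ and $U$ cancel, and $EUk=O(|k|^{2l})$ at infinity. If
$X=O(s^{-l-1})$, the contour can be closed there. The integral then vanishes
whenever $UX$ is entire.

\emph{(i) The coefficient $c_\ell(T)$ in Eq.~\eqref{UV} is nonzero.}
For $\ell=0$ it is $1$. Otherwise it is the determinant~\eqref{F} formed from
$r_1,\dots,r_\ell$ alone. If it vanished, some nontrivial real sum $U$ with
$l\le\ell-1$ would be divisible by $g$. The choice $X=1/g$ would give
$\int_0^\infty s^aU^2/g\,\dd s=0$, and so $U=0$. This is impossible, because
the $i$th term of $U$ starts at order $s^i$. It follows that $F(\cdot,T)$
oscillates at large $s$ and has infinitely many positive zeros.

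\emph{(ii) The real zeros of $F(\cdot,T)$ are simple.}
At a multiple zero $\xi$, take $U=gF$ and $X=1/[g\,(s-\xi)^2]$. This would give
$\int_0^\infty s^agF^2/(s-\xi)^2\,\dd s=0$, a contradiction.

\emph{(iii) The positive zeros of $F(z,\cdot)$ are simple.}
We use Crum's identity~\cite{Crum}. If
$-\phi_j''+\mathcal V\phi_j=k_j^2\phi_j$ and $W$ is the Wronskian of
$\phi_1,\dots,\phi_\ell$, then the Wronskian of $\phi_0,\dots,\phi_\ell$ divided
by $W$ solves the equation for $\phi_0$ with $\mathcal V$ replaced by
$\mathcal V-2(\ln W)''$.

Take $\phi_j(T)=\sqrt T\,k_j^{-a}J_a(Tk_j)$ and $k_0^2=z$. We have
\begin{equation}
(T^{-1}\partial_T)^i\left[T^{-a}J_a(Tk)\right]=(-k)^iT^{-a-i}J_{a+i}(Tk).
\end{equation}
The two Wronskians, divided by their Vandermonde factors, are therefore
$F(z,T)$ and $c_\ell(T)$ up to signs and powers of $T$. So $F(z,T)$ obeys a
second-order linear equation, which is regular for $T>0$ by (i). This persists
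at repeated roots by continuity. Equation~\eqref{W0} below shows that
$F(z,\cdot)$ is not identically zero, so it has no double zero.

\emph{(iv) The coupling integral.}
Let $F(z,T)=0$, put $G=F/(s-z)$, and let $\xi>z$ be a zero of $G$. Take
$X=1/[g\,(s-z)(s-\xi)^2]$. The integrand on the right of Eq.~\eqref{contour}
has simple poles at $k=\pm\sqrt\xi$. Their residues are
$\frac12E(\sqrt\xi)G'(\xi)$ and $-\frac12\overline{E(\sqrt\xi)}G'(\xi)$, and the
principal value is $\ii\pi$ times their sum. Since
$U'(\xi)=g(\xi)(\xi-z)G'(\xi)$, we obtain
\begin{equation}\label{fint}
\frac1{G'(\xi)^2}\int_0^\infty\frac{\rho\,G^2}{(s-\xi)^2}\,\dd s
=-\frac{\pi C\xi^aV(\xi)}{G'(\xi)}=-\pi\rho(\xi)\frac{V(\xi)}{U'(\xi)} .
\end{equation}

For Eq.~\eqref{exp}, note that $\Pi_*=Cs^a(\pi V-U\ln s)/G$, whose numerator is
entire. At $k=\ii Q$ this equals $-\rho\ln Q^2-\ii\pi CE/G$, and
$E/G=O(Q^{2d}\ee^{-2TQ})$ by (i).

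\section{Proof of Theorem~\ref{th3}}\label{appC}

By Theorem~\ref{th2}, the masses are controlled by $x_j^-$ and $x_j^+$. We
embed these in two one-parameter families of measures $\mu$. The family $(-)$
has $\tau=0$ and $s_0$ free. The family $(+)$ has $s_0=\infty$ and $\tau$ free.
All estimates below are uniform in $n$.

\emph{Step 1: classical weights.}
For $(-)$ set $v=s/s_0$ and $\beta=0$. For $(+)$ with finite $n$ set
$v=s/(s+Q_0^2)$ and $\beta=n-d-1$, and multiply each polynomial of degree $i$ in
$s$ by $(1-v)^i$. In both cases the nodes become the zeros of the orthogonal
polynomial of degree $N+1$ for the weight
\begin{equation}
v^a(1-v)^\beta\prod_{j=1}^{\ell}[v-v(r_j)]\qquad\text{on }[0,1].
\end{equation}
We will only need $Q_0^2\to\infty$, so the $v(r_j)$ are finite. Define
\begin{equation}
\gamma=a+\beta+1,\quad \Lambda=(N+1)(N+1+\gamma),\quad
b_1=\gamma/\Lambda,\quad b_2=1/\Lambda,\quad t=\Lambda v .
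\end{equation}
Let $\kappa=\Lambda/s_0$ for $(-)$ and $\kappa=\Lambda/Q_0^2$ for $(+)$. For
$(+)$ with $n=\infty$ use the limiting values $b_1=1/(N+1)$, $b_2=0$,
$\kappa=(N+1)\tau$ and $t=\kappa s$. In all cases $b_1\le1/N$, $b_2\le1/N^2$,
and $t(s)=\kappa s+O(N^{-2})$ for bounded $\kappa$ and $s$.

With $y_i=b_1i+b_2i^2$, set
\begin{equation}
\Phi(y,t;b_1,b_2)=\sum_{j\ge0}\frac{t^j}{j!\,(a+1)_j}\prod_{i=0}^{j-1}(y_i-y).
\end{equation}
At $y=y_i$ this is the Jacobi polynomial ${}_2F_1(-i,i+\gamma;a+1;v)$, or the
Laguerre polynomial ${}_1F_1(-i;a+1;\tau s)$ if $b_2=0$. Let $t_0=t(s)$ and
$t_j=t(r_j)$, and let $\Delta$ denote a Vandermonde product. Consider
Christoffel's determinant~\cite{Szego},
\begin{equation}
D_N=\frac{\det[\Phi(y_{N+1+i},t_j)]_{i,j=0}^\ell}
{\Delta(y_{N+1},\dots,y_{N+1+\ell})\,\Delta(t_0,\dots,t_\ell)} .
\end{equation}
It has degree at most $N+1$ in $t_0$. Its product with
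$\prod_{j\ge1}(t_0-t_j)$ is a combination of classical polynomials of degree at
least $N+1$. Hence $D_N$ is a constant multiple of the required orthogonal
polynomial.

\emph{Step 2: uniform asymptotics.}
By the ratio test, $\Phi$ is holomorphic in all four variables where
$|b_2t|<1$. At $b_1=b_2=0$ it equals $\Psi(yt)$, with
$\Psi(t)=a!\,t^{-a/2}J_a(2\sqrt t)$. At $b_2=0$ it equals
${}_1F_1(-y/b_1;a+1;b_1t)$. Kummer's transformation
${}_1F_1(\alpha;c;x)=\ee^x{}_1F_1(c-\alpha;c;-x)$ then shows that
$\ee^{-b_1t/2}\Phi(y-\frac{a+1}2b_1,t;b_1,0)$ is even in $b_1$. Consequently
\begin{equation}
\ee^{-b_1t/2}\,\Phi(y,t;b_1,b_2)
=\Psi\!\left(\left[y+\tfrac{a+1}{2}b_1\right]t\right)+O(N^{-2}),
\end{equation}
locally uniformly for complex $y$ and $t$. By Cauchy's formula the same error
bound holds for divided differences, and hence for the determinant.

The numbers $y_{N+1+i}+\frac{a+1}2b_1$, for $0\le i\le\ell$, are $1+O(1/N)$. Let
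$\bar y$ be their mean. The determinant built from $\Psi$, divided by the
Vandermonde products, is entire and symmetric in these numbers. Its first-order
variation about the mean vanishes, so replacing all of them by $\bar y$ costs
$O(N^{-2})$. The result is $\mathcal W(\bar yt_0,\dots,\bar yt_\ell)$, where
\begin{equation}\label{W0}
\mathcal W(t_0,\dots,t_\ell)=\frac{\det[t_j^{\,i}\Psi^{(i)}(t_j)/i!]}{\Delta(t)},
\qquad
\mathcal W(0,\dots,0)=\prod_{i=0}^\ell\frac{\Psi^{(i)}(0)}{i!}\ne0 .
\end{equation}
Let $\mathcal F(s,T)$ be $\mathcal W$ evaluated at $t_j=T^2k_j^2/4$. Since
$t^i\Psi^{(i)}(t)=(-1)^ia!\,t^{(i-a)/2}J_{a+i}(2\sqrt t)$, it equals $F(s,T)$ up
to a nonzero constant and a power of $T$. Parametrizing each family by
$T=2\sqrt{\bar y\kappa}$, we have shown that
\begin{equation}\label{asym}
\hat D_N(s,T):=\ee^{-b_1\sum_jt_j/2}D_N=\mathcal F(s,T)+O(N^{-2}),
\end{equation}
locally uniformly for complex $s$ and $T$. By (i) and Eq.~\eqref{W0},
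$\mathcal F(\cdot,T)\not\equiv0$ for every $T\ge0$. For bounded $T>0$ and large
$N$, the multiple in Step~1 is therefore nonzero. The zeros of
$\hat D_N(\cdot,T)$ in any fixed disk are then exactly the nodes in that disk.

\emph{Step 3: the length $T_*$.}
Let $T_N^\pm$ be the values of $T$ at which $x_0=z$ in the two families. By
Appendix~\ref{appA}, all nodes exceed $z$ for $T<T_N^\pm$. So $T_N^\pm$ is the
first value at which $z$ is a node. Suppose that $\mathcal F(z,\cdot)$ has a
positive zero. Since $\mathcal F(z,0)\ne0$, it has a smallest one, $T_*$, which
is simple by (iii). Equation~\eqref{asym} then gives
\begin{equation}\label{TN}
T_N^\pm=T_*+O(N^{-2}).
\end{equation}

It remains to show that such a zero exists. This is clear for
$\rho_A=s^A(s-z)$, for which $F(z,T)\propto J_A(T\sqrt z)$. By Eq.~\eqref{TN},
the FESR threshold of $\rho_A$ grows like $N^2$. For general $\rho$, the
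function $sg'/g$ is bounded on $[0,\infty)$, so $\rho/\rho_A$ is strictly
decreasing for a large integer $A$. By Eq.~\eqref{compare}, applied to $\rho_A$,
the FESR threshold of $\rho$ is at least that of $\rho_A$. Thus $T_N^-$ is
bounded. Any of its limit points is a zero of $\mathcal F(z,\cdot)$, and is
positive by Eq.~\eqref{W0}.

\emph{Step 4: the masses.}
Equations~\eqref{asym} and~\eqref{TN} give
$\hat D_N(s,T_N^\pm)=\mathcal F(s,T_*)+O(N^{-2})$. By Hurwitz's theorem all zeros
of the limit are real and at least $z$. By (i) and (ii) they are simple and
infinite in number. Hence $x_j^\pm=\xi_j+O(N^{-2})$, and Eq.~\eqref{bracket}
extends this estimate to every admissible weight.

The FESR threshold is $4\bar y\Lambda/(T_N^-)^2$, with $\Lambda\sim N^2$.
Together with Theorem~\ref{th2} this gives the bound on $s_0$. In the family
$(+)$, $\kappa$ is bounded and $\tau_c=\kappa\nu/\Lambda$, or $\kappa/(N+1)$ for
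$n=\infty$. Thus $\tau_c=O(1/N)$, and $w\to1$ on bounded sets, uniformly over
admissible weights.

\emph{Step 5: the couplings.}
It suffices to treat an arbitrary sequence of admissible weights. Put
$G_N=\prod_{j=1}^N(1-s/x_j)$ and $G=F(\cdot,T_*)/(s-z)$. Since $G$ has order
$1/2$, Hadamard's theorem gives $G(s)/G(0)=\prod_j(1-s/\xi_j)$.

For the FESR, $D_N$ is proportional to $(s-z)G_N$. So Eq.~\eqref{asym} gives
$G_N\to G/G(0)$, and the derivative at $s=0$ gives
$\sum_j1/x_j^-\to\sum_j1/\xi_j$. The terms also converge one by one, so the
tails of these sums are uniformly small. Since $x_j\ge x_j^-$, the same holds
for every weight. Thus $G_N\to G/G(0)$ locally uniformly along our sequence.

Taking $P=G_N^2/(s-x_j)^2$ in Eq.~\eqref{match} gives
\begin{equation}\label{fN}
f_j^2\,w(x_j)\,G_N'(x_j)^2=\int_0^{s_0}\frac{G_N^2\,w\rho}{(s-x_j)^2}\,\dd s .
\end{equation}
By Eq.~\eqref{null},
$\int_z^{s_0}G_N^2w\rho\,\dd s=\int_0^zG_N^2w|\rho|\,\dd s$, and the right side
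is bounded. The region $s>S$ therefore contributes $O(S^{-2})$ to
Eq.~\eqref{fN}, uniformly in $N$. On $[0,S]$ the integrand converges uniformly.
Letting $N\to\infty$ and then $S\to\infty$, we find that $f_j^2$ tends to the
left side of Eq.~\eqref{fint} with $\xi=\xi_j$. This completes the proof.

\begin{thebibliography}{99}
\bibitem{SVZ} M.~A. Shifman, A.~I. Vainshtein, and V.~I. Zakharov,
Nucl. Phys. B \textbf{147}, 385 (1979).
\bibitem{RRY} L.~J. Reinders, H. Rubinstein, and S. Yazaki,
Phys. Rept. \textbf{127}, 1 (1985).
\bibitem{FESR} N.~V. Krasnikov, A.~A. Pivovarov, and N.~N. Tavkhelidze,
Z. Phys. C \textbf{19}, 301 (1983);
R.~A. Bertlmann, G. Launer, and E. de Rafael,
Nucl. Phys. B \textbf{250}, 61 (1985).
\bibitem{Leinweber} D.~B. Leinweber, Annals Phys. \textbf{254}, 328 (1997).
\bibitem{Holder} M. Benmerrouche, G. Orlandini, and T.~G. Steele,
Constraints on QCD sum-rules from the H\"older inequalities,
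arXiv:hep-ph/9507304.
\bibitem{Albuquerque} R.~M. Albuquerque, Beyond Borel windows: A systematic
optimization framework for QCD sum rules, arXiv:2608.05322.
\bibitem{Abbott} R. Abbott, S. Fields, W.~I. Jay, P. Oare, and M. Saccardi,
The causal bootstrap: Bounding smeared spectral functions from non-perturbative
Euclidean data, arXiv:2605.20509.
\bibitem{Kang} Y.-Q. Kang and Z.-Y. Yang, Required spectral contributions in
glueball QCD sum rules beyond single-pole fits, arXiv:2611.12073.
\bibitem{IMSR} J.-P. Zhang, X.-L. Chen, and W. Chen,
A bootstrap-like improved moment QCD sum rule, arXiv:2607.11536.
\bibitem{Migdal} A.~A. Migdal, Annals Phys. \textbf{109}, 365 (1977);
Meromorphization of large $N$ QFT, arXiv:1109.1623.
\bibitem{Erlich} J. Erlich, G.~D. Kribs, and I. Low, Emerging holography,
arXiv:hep-th/0602110.
\bibitem{Falkowski} A. Falkowski and M. P\'erez-Victoria, Holography, Pad\'e
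approximants and deconstruction, arXiv:hep-ph/0610326.
\bibitem{Damgaard} P.~H. Damgaard and S.~M. Nishigaki,
Nucl. Phys. B \textbf{518}, 495 (1998);
Universal massive spectral correlators and QCD$_3$, arXiv:hep-th/9711096.
\bibitem{K1690} J.-P. Zhang, X.-L. Chen, Z.-X. Ou-Yang, X. Yu, W. Chen, and
J.-J. Wu, Phys. Rev. D \textbf{112}, 094047 (2025), arXiv:2507.05726.
\bibitem{Lucha} W. Lucha, D. Melikhov, and S. Simula,
Phys. Rev. D \textbf{76}, 036002 (2007).
\bibitem{Cata} O. Cat\`a, Towards understanding Regge trajectories in
holographic QCD, arXiv:hep-ph/0605251.
\bibitem{Masjuan} P. Masjuan and S. Peris, A rational approach to resonance
saturation in large-$N_c$ QCD, arXiv:0704.1247.
\bibitem{Szego} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed.
(AMS, Providence, 1975), Secs.~2.5, 3.3 and 3.4.
\bibitem{Crum} M.~M. Crum, Quart. J. Math. \textbf{6}, 121 (1955).
\end{thebibliography}
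\end{document}
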